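\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\centerline{\Large\bf Characteristic polynomials of random Hermitian matrices}
\centerline{\Large\bf and the pseudo-unitary Itzykson--Zuber integral}
\centerline{\Large\bf without localisation}
\vskip 0.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give short proofs of the results of Fyodorov and Strahov on products and
ratios of characteristic polynomials in the Gaussian Unitary Ensemble (GUE).
Their Itzykson--Zuber formula for the non-compact group $U(p,q)$ is obtained
by induction on the number of columns, using only linear algebra and the
integral of an exponential over an interval. It is shown to hold for all
complex parameters for which the integral converges absolutely. The
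Andreev--Simons asymptotic formula is obtained from one non-degenerate,
one-dimensional saddle point, after a three-term recurrence has removed the
degeneracy of the problem exactly.
\end{abstract}

\section{Introduction}

Averages of products and ratios of the characteristic polynomials
$Z_N(\mu)=\det(\mu-H)$ of a random matrix $H$ generate its spectral
correlations, and are used in quantum chaos and as models for the Riemann
zeta function. Andreev and Simons \cite{AS} announced their large $N$ form
for the GUE. Fyodorov and Strahov \cite{FS} derived it in three steps. They
extended the Itzykson--Zuber formula \cite{HC,IZ} to pseudo-unitary groups,
used the extension to find an exact integral representation of the average,
and evaluated that representation by a many-dimensional saddle-point method.
We prove all three results here.

To state the first, let $n=p+q$ and
$\lambda=\diag(\epsilon_1,\dots,\epsilon_n)$, with $\epsilon_i=1$ for
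$i\le p$ and $\epsilon_i=-1$ for $i>p$. The group $U(p,q)$ is defined by
$g^\dagger\lambda g=\lambda$, and its Haar measure $dg$ is normalised in
Section 2. Put $X=\diag(x)$, $Y=\diag(y)$,
$\Delta(x)=\prod_{i<j}(x_j-x_i)$ and
\[
D_{p,q}(x,y)=\det\big[e^{-x_iy_j}\big]_{i,j\le p}\,
             \det\big[e^{-x_iy_j}\big]_{i,j>p},\qquad
c_{p,q}=(-1)^{\frac{p(p-1)}2+\frac{q(q-1)}2}.
\]

\medskip\noindent{\bf Theorem I.}
{\sl Let each of $x,y\in\mathbb C^n$ have distinct entries. Then
\begin{equation}\label{IZ}
I_{p,q}(x,y):=\int_{U(p,q)}e^{-\Tr(XgYg^{-1})}\,dg
=c_{p,q}\,\frac{D_{p,q}(x,y)}{\Delta(x)\Delta(y)}
\end{equation}
whenever the integral converges absolutely. It does so, in particular, if
$y$ is real and $\Re[(x_i-x_k)(y_j-y_l)]>0$ for all $i,j\le p<k,l$.}

\medskip\noindent
The integrand is invariant under the compact diagonal torus, so the
substitution $X\to-iX$ gives the coset integral of \cite{FS}.

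In \cite{FS}, Eq.~(\ref{IZ}) is derived by Duistermaat--Heckman
localisation on a non-compact K\"ahler manifold, and again from a diffusion
equation. It also belongs to the general theory of Fourier and Laplace
transforms of coadjoint orbits \cite{Ro,PW,Ne}. The most elementary earlier
route known to us is that of Forrester, Ipsen and Liu \cite{FIL}. It passes
through the eigenvalue density of $G^\dagger AG$, with $G$ Gaussian and $A$
indefinite, which can be found by successive rank-one deformations and must
then be converted into a group integral.

Our proof stays on the group and integrates out one column. It needs no
auxiliary ensemble, no differential equation and no symplectic geometry, and
it proves the compact case $q=0$ along the way. The idea comes from the
Gelfand--Tsetlin descent for $U(n)$, used by Shatashvili \cite{Sh}; see also
Baryshnikov \cite{Ba}. The interlacing pattern for $U(p,q)$ was described by
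Foth \cite{Fo}. Faraut \cite{Fa} deduced the corresponding density from the
integral formula. We go in the opposite direction: the density is an
elementary Jacobian, and the integral formula follows from it.

The second result, the exact representation, was later recognised as a
determinant of orthogonal polynomials and their Cauchy transforms
\cite{FS2,BDS}. We derive it from the Cauchy--Vandermonde determinant,
following Basor and Forrester \cite{BF} and Kieburg and Guhr \cite{KG}, and
claim no novelty for this step.

The difficulty in the third result is a cancellation: to leading order in
$N$ the matrix in this determinant has rank two, whatever its size. In
\cite{FS} this appears as the vanishing of the integrand at the saddle
points. Strahov and Fyodorov \cite{SF} and Borodin and Strahov \cite{BS}
avoid it by first proving further determinantal identities in terms of
three two-point kernels, and then finding the asymptotics of each kernel
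(in \cite{SF} for general potentials). We remove the cancellation by a
triangular column operation, read off from the three-term recurrence. The
sum over partitions of \cite{AS,FS} is then just the expansion of the
determinant by rows.

Section 2 collects what we need about $U(p,q)$, and Section 3 proves
Theorem I for real parameters. Section 4 derives the exact representation
(Theorem II) and Section 5 its large $N$ limit (Theorem III). The
continuation of Theorem I to complex parameters is in Appendix A.

\section{Basic properties of the pseudo-unitary group}

\subsection{The invariant measure}

Write $\langle v,w\rangle=v^\dagger\lambda w$ and let $p\ge1$. The first
column $v$ of $g\in U(p,q)$ ranges over the quadric $\langle v,v\rangle=1$.
In the coordinates $v_j=\sqrt{t_j}\,e^{i\theta_j}$ the quadric is
$\sum_j\epsilon_jt_j=1$. It carries the measure
\[
d\sigma(v)=\pi^{-n}\delta(\langle v,v\rangle-1)\,d^{2n}v
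=dt_2\cdots dt_n\prod_{j=1}^n\frac{d\theta_j}{2\pi},
\]
which is invariant because $|\det g|=1$. If $b_v$ is one group element with
first column $v$, the others are $b_v\diag(1,h)$ with $h\in U(p-1,q)$. So a
left-invariant measure is defined recursively by
\begin{equation}\label{haar}
\int_{U(p,q)}f(g)\,dg=\int d\sigma(v)\int_{U(p-1,q)}
f\big(b_v\diag(1,h)\big)\,dh ,
\end{equation}
and the inner integral does not depend on the choice of $b_v$. We give
$U(0,q)=U(q,0)$ the measure of the latter, and the trivial group mass one.

\subsection{Interlacing coordinates}

Let $x_1<\dots<x_n$ be real and $x_{n+1}=+\infty$. Put
$J=J_2\times\dots\times J_n$, where
\[
J_k=(x_{k-1},x_k)\quad(2\le k\le p),\qquad
J_k=(x_k,x_{k+1})\quad(p<k\le n).
\]

\medskip\noindent{\bf Lemma.}
{\sl If all $t_i>0$, then $b_v$ can be chosen so that deleting the first row
and column of $b_v^{-1}Xb_v$ leaves $\diag(z_2,\dots,z_n)$ with $z\in J$.
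The image of $d\sigma$ under $v\mapsto z$ is the measure
$\Delta(z)\,dz/\Delta(x)$ on $J$.}

\medskip\noindent{\bf Proof.}
Take $c$ with $x_p<c<x_{p+1}$. The form
$\langle w,(c-X)w\rangle=\sum_i\epsilon_i(c-x_i)|w_i|^2$ is positive
definite. So it can be diagonalised together with
$\langle\cdot,\cdot\rangle$ on the orthogonal complement of $v$, where the
latter has signature $(p-1,q)$. This gives $b_2,\dots,b_n$ orthogonal to $v$
with
\[
\langle b_j,b_k\rangle=\epsilon_j\delta_{jk},\qquad
\langle b_j,Xb_k\rangle=\epsilon_jz_j\delta_{jk},\qquad
\epsilon_j(c-z_j)>0 .
\]
By the last inequality we may number the vectors so that
$z_2\le\dots\le z_n$. Take $b_v=(v,b_2,\dots,b_n)$. Since
$b_v^{-1}=\lambda b_v^\dagger\lambda$, the corner of $b_v^{-1}Xb_v$ is
$\diag(z)$.

Let $P(s)=\prod_i(s-x_i)$ and $R(s)=\prod_k(s-z_k)$. Cramer's rule for the
$(1,1)$ entry of $(s-b_v^{-1}Xb_v)^{-1}$ gives
\begin{equation}\label{res}
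\frac{R(s)}{P(s)}=\sum_{i=1}^n\frac{\epsilon_it_i}{s-x_i},
\qquad\text{that is,}\qquad \epsilon_it_i=\frac{R(x_i)}{P'(x_i)} .
\end{equation}
The sum changes sign on each $J_k$. On a bounded $J_k$ this is because the
residues at the two ends have the same sign. On $(x_n,\infty)$, which occurs
when $q\ge1$, it is because the residue at $x_n$ is negative and the sum
behaves as $1/s$ at infinity. Hence $z\in J$.

Conversely, let $z\in J$. The number of $z_k$ above $x_i$ is $n-i$ for
$i\le p$ and $n-i+1$ for $i>p$. So the residue of $R/P$ at $x_i$ has the
sign $\epsilon_i$, and the residues add up to $1$. Thus $t\leftrightarrow z$
is a bijection.

Finally, pass from $z$ to the coefficients of $R$, then to the values
$R(x_2),\dots,R(x_n)$, then to $t_2,\dots,t_n$. The absolute values of the
three Jacobians are
\[
\Delta(z),\qquad \Delta(x_2,\dots,x_n),\qquad
\prod_{i\ge2}\frac1{|P'(x_i)|}=\frac1{\Delta(x)\Delta(x_2,\dots,x_n)},
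\]
and their product is $\Delta(z)/\Delta(x)$. \hfill$\square$

\section{Itzykson--Zuber integral over the pseudo-unitary group}

We prove Eq.~(\ref{IZ}) for $x$ and $y$ in the cone
\[
C=\{x\in\mathbb R^n:\ x_i<x_k\ \text{ for all }\ i\le p<k\}.
\]
The integrand is then positive, so Eq.~(\ref{haar}) applies and convergence
is part of the conclusion. We use induction on $n$, the case $n=1$ being
trivial. The signatures $(0,n)$ and $(n,0)$ give the same statement, so let
$p\ge1$.

Permuting the $x_i$ within either block changes neither side of
Eq.~(\ref{IZ}). Adding a constant to all $y_j$ multiplies both sides by the
same factor. We may therefore assume that $x_1<\dots<x_n$ and $y_1=0$. Write
$y'=(y_2,\dots,y_n)$.

Because $y_1=0$, the trace at $g=b_v\diag(1,h)$ involves only the corner of
$b_v^{-1}Xb_v$, and equals $\Tr(\diag(z)\,h\diag(y')\,h^{-1})$. Both $z$ and
$y'$ lie in the cone for $(p-1,q)$. The Lemma and the induction hypothesis
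give
\begin{equation}\label{step}
\Delta(x)\,I_{p,q}(x,y)=\int_J\Delta(z)\,I_{p-1,q}(z,y')\,dz
=\frac{c_{p-1,q}}{\Delta(y')}\int_JD_{p-1,q}(z,y')\,dz .
\end{equation}

Now consider the two determinants in $D_{p,q}(x,y)$. The first has a first
column of ones. Subtracting from each row $k\ge2$ the original row $k-1$
reduces it to the determinant with entries
\[
e^{-x_ky_j}-e^{-x_{k-1}y_j}=-y_j\int_{J_k}e^{-zy_j}dz,
\qquad 2\le k,j\le p .
\]
In the second, subtract from each row $k<n$ the original row $k+1$. The
entries become $y_j\int_{J_k}e^{-zy_j}dz$. The last row already has this
form, since $y_j>y_1=0$ for $j>p$. By linearity in the rows,
\begin{equation}\label{rows}
D_{p,q}(x,y)=(-1)^{p-1}y_2\cdots y_n\int_JD_{p-1,q}(z,y')\,dz .
\end{equation}
As $\Delta(y)=y_2\cdots y_n\,\Delta(y')$ and
$c_{p,q}=(-1)^{p-1}c_{p-1,q}$, Eqs.~(\ref{step}) and (\ref{rows}) yield
Eq.~(\ref{IZ}). Appendix A passes to complex $x$ and $y$ and so completes
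the proof of Theorem I.

\section{Correlation function of characteristic polynomials: exact formula}

Let $H$ be an $N\times N$ Hermitian matrix with density proportional to
$e^{-\frac N2\Tr H^2}$. Put $r=n_B+n_F\ge1$. Split the indices $1,\dots,2r$
into consecutive groups $B_+,B_-,F$ of sizes $n_B,n_B,2n_F$, and let
$B=B_+\cup B_-$. We study
\[
\mathcal K_N=\left\langle
\frac{\prod_{a\in F}Z_N(\mu_a)}{\prod_{a\in B}Z_N(\mu_a)}\right\rangle,
\qquad \pm\Im\mu_a>0\ \text{ for }a\in B_\pm .
\]
We write $\hat\mu_A=(\mu_a)_{a\in A}$. Define $\gamma_k=k!\,N^{-k}\sqrt{2\pi/N}$
and
\begin{equation}\label{f}
f^{(a)}_k(z)=\sqrt{\frac N{2\pi}}\int_{\Gamma_a}(-iu)^k
e^{-\frac N2u^2+iNzu}\,du ,
\end{equation}
where $\Gamma_a$ is $(0,\infty)$, $(-\infty,0)$ or $\mathbb R$ for $a$ in
$B_+$, $B_-$ or $F$ respectively. We denote the three functions also by
$f_k^+$, $f_k^-$ and $f_k^++f_k^-$.

\medskip\noindent{\bf Theorem II.}
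{\sl For $N\ge2n_B$,
\begin{equation}\label{exact}
\mathcal K_N=\frac{(-1)^{n_B}(2\pi)^{2n_B}\,e^{\frac N2\sum_{a\in F}\mu_a^2}}
{\gamma_{N-2n_B}\cdots\gamma_{N-1}\,\Delta(\hat\mu_B)\Delta(\hat\mu_F)}\;
\mathcal D,\qquad
\mathcal D=\det\big[f^{(a)}_k(\mu_a)\big],
\end{equation}
with rows $a=1,\dots,2r$ and columns $k=N-2n_B,\dots,N+2n_F-1$. Here
\begin{equation}\label{mult}
\mathcal D=(-1)^{rN}\Big(\frac N{2\pi i}\Big)^{r}
\int_{\Gamma_1\times\dots\times\Gamma_{2r}}\Delta(u)\prod_{a=1}^{2r}
u_a^{N-2n_B}e^{-\frac N2u_a^2+iN\mu_au_a}\,du_a .
\end{equation}}

\noindent
Coinciding parameters are understood by continuity. Up to notation,
Eqs.~(\ref{exact}) and (\ref{mult}) are the integral representation of
\cite{FS}.

\medskip\noindent{\bf Proof.}
Let $w(x)=e^{-Nx^2/2}$. The monic Hermite polynomials
$\pi_k=(-N)^{-k}w^{(k)}/w$ are orthogonal for the weight $w$, with squared
norms $\gamma_k$. The eigenvalues of $H$ have the density
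$\Delta(x)^2\prod_iw(x_i)/(N!\,\gamma_0\cdots\gamma_{N-1})$, see \cite{Me}.

Put $m=2n_B$ and let $\phi_1,\dots,\phi_N$ be the functions
\[
1,\ x,\ \dots,\ x^{N-m-1},\ (\mu_1-x)^{-1},\ \dots,\ (\mu_m-x)^{-1}.
\]
The Cauchy--Vandermonde and Vandermonde identities read
\[
\det[\phi_j(x_i)]=
\frac{(-1)^{n_B}\Delta(x)\Delta(\hat\mu_B)}{\prod_{a\in B}\prod_i(\mu_a-x_i)},
\qquad
\Delta(x,\hat\mu_F)=\Delta(x)\Delta(\hat\mu_F)\prod_{a\in F}\prod_i(\mu_a-x_i).
\]
(To check the first, clear the denominator. The left side becomes a
polynomial, antisymmetric in $x$ and in $\hat\mu_B$, of the same degree as
$\Delta(x)\Delta(\hat\mu_B)$. Expanding at large $\hat\mu_B$ gives the
constant $(-1)^{m(m-1)/2}=(-1)^{n_B}$.)

Multiply the two identities and integrate against $\prod_iw(x_i)$. By
antisymmetry, $\det[\phi_j(x_i)]$ may be replaced by $N!\prod_i\phi_i(x_i)$.
Write $\Delta(x,\hat\mu_F)$ as the determinant of
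$\pi_0,\dots,\pi_{N+2n_F-1}$ at these points, and integrate over $x_i$ in
row $i$. By orthogonality the first $N-m$ rows are lower triangular, with
diagonal $\gamma_0,\dots,\gamma_{N-m-1}$. Therefore
\[
(-1)^{n_B}\gamma_{N-m}\cdots\gamma_{N-1}\,
\Delta(\hat\mu_B)\Delta(\hat\mu_F)\,\mathcal K_N
=\det\begin{pmatrix}h_k(\mu_a),\ a\in B\\ \pi_k(\mu_a),\ a\in F
\end{pmatrix}_{N-m\le k<N+2n_F},
\]
where $h_k(z)=\int\pi_k(x)w(x)(z-x)^{-1}dx$.

Differentiating the Fourier integral for $w$ gives $\pi_kw=f_k^++f_k^-$.
For $\pm\Im z>0$ we have
$(z-x)^{-1}=-iN\int_0^{\pm\infty}e^{iN(z-x)u}du$, so Fourier inversion gives
$h_k(z)=\mp2\pi i\,f_k^\pm(z)$. This proves Eq.~(\ref{exact}). Taking the
integrals (\ref{f}) out of the rows of $\mathcal D$ gives Eq.~(\ref{mult}).
\hfill$\square$

\medskip
The representation has a matrix form, which is how it first arises in
\cite{FS}. With $\lambda$ of signature $(n_B,n_B)$, and with $\hat\mu_B$,
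$\hat\mu_F$ read as diagonal matrices,
\begin{align*}
\mathcal K_N\propto\int dQ_F\int_{Q_B>0}dQ_B\,
&(\det Q_F\det Q_B)^{N-2n_B}\det(Q_F\otimes1-1\otimes Q_B\lambda)\\
&\times e^{-\frac N2\Tr(Q_F-i\hat\mu_F)^2-\frac N2\Tr(Q_B\lambda)^2
+iN\Tr(\hat\mu_BQ_B\lambda)},
\end{align*}
where $Q_F$ and $Q_B$ are Hermitian of sizes $2n_F$ and $2n_B$. To see this,
diagonalise $Q_F$ by $U(2n_F)$ and $Q_B\lambda$ by $U(n_B,n_B)$. The
standard Jacobians are $\Delta(\hat u_F)^2$ and $\Delta(\hat u_B)^2$, and
$u_a\in\Gamma_a$. Apply Theorem I to both groups, and use antisymmetry to
replace each determinant of exponentials by its diagonal term. Since
$\Delta(\hat u_B)\Delta(\hat u_F)\prod_{k\in F,\,a\in B}(u_k-u_a)=\Delta(u)$,
the result is Eqs.~(\ref{exact}) and (\ref{mult}) up to a constant.

\section{Large $N$ limit of the correlation function}

Fix $\mu\in(-2,2)$ and put
\[
\mu_a=\mu+\frac{\omega_a}N,\qquad \kappa=\sqrt{4-\mu^2},\qquad
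\zeta_\pm=\frac{\mu\mp i\kappa}2 ,
\]
so that $\zeta_++\zeta_-=\mu$, $\zeta_+\zeta_-=1$ and
$\zeta_--\zeta_+=i\kappa$. For sets of indices write
$[A,A']=\prod_{a\in A,\,b\in A'}(\omega_a-\omega_b)$ and
$\Sigma(A)=\sum_{a\in A}\omega_a$.

\medskip\noindent{\bf Theorem III.}
{\sl As $N\to\infty$,
\[
\mathcal K_N=N^{(n_F-n_B)^2}\,e^{N(n_F-n_B)(\mu^2/2-1)}\,
\big(\Psi(\omega)+O(N^{-1})\big),
\]
where
\begin{equation}\label{AS}
\Psi=i^{\,n_B^2+n_F^2}\sum
\frac{[K_+,B_+]\,[K_-,B_-]}{[B_+,B_-]\,[K_-,K_+]}\,
e^{\zeta_+(\Sigma(K_-)-\Sigma(B_+))+\zeta_-(\Sigma(K_+)-\Sigma(B_-))}
\end{equation}
and the sum runs over the splittings $F=K_+\sqcup K_-$ with $|K_\pm|=n_F$.
The estimate is locally uniform on $\{\omega:[B_+,B_-]\ne0\}$, with
$\mathcal K_N$ continued analytically by Eq.~(\ref{exact}). In particular it
covers real boundary values.}

\medskip\noindent
This is the final formula of \cite{FS}, and at $\mu=0$ that of \cite{AS}.
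It corrects the printed version of \cite{FS} in two places: the overall
constant, which depends on $N$ when $n_F\ne n_B$, and the product
$[B_+,B_-]$, which runs over all pairs.

\medskip\noindent{\bf Proof.}
{\it Removing the degeneracy.} Integration by parts in Eq.~(\ref{f}) gives,
for all three contours,
\[
f_{k+1}=zf_k-\frac kN\,f_{k-1},\qquad k\ge1 .
\]
The columns of $\mathcal D$ are $k=M-r,\dots,M+r-1$, where $M=N+n_F-n_B$.
Run the recurrence up and down from the two middle columns. For $0\le j<r$,
\[
f_{M+j}=z^jf_M+\cdots,\qquad
f_{M-1-j}=\Big(\prod_{k=M-j}^{M-1}\frac Nk\Big)z^jf_{M-1}+\cdots .
\]
The dots are combinations of $z^lf_M$ and $z^lf_{M-1}$ with $l<j$, whose
coefficients are the same in every row. This change of columns is
triangular, with determinant $1+O(N^{-1})$. A second triangular change
replaces $z^j$ by $(z-\mu)^j$. Reversing the order of the first $r$ columns,
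we get
\begin{equation}\label{red}
\mathcal D=\frac{(-1)^{r(r-1)/2}}{N^{r(r-1)}}\big(1+O(N^{-1})\big)
\det\Big[\,\omega_a^jf^{(a)}_{M-1}(\mu_a)\ \Big|\
\omega_a^jf^{(a)}_M(\mu_a)\,\Big]_{0\le j<r}.
\end{equation}

{\it One saddle point.} For a fixed integer $d$,
\[
f^+_{N+d}\Big(\mu+\frac\omega N\Big)=(-i)^N\sqrt{\frac N{2\pi}}
\int_0^\infty(-iu)^de^{i\omega u}e^{-NS(u)}du,\qquad
S(u)=\frac{u^2}2-i\mu u-\log u .
\]
Move the contour so that it runs from $0$ to $i\mu/2$ and then horizontally
to the right. On the vertical part, with $t=|u|$, the derivative of $\Re S$
is $|\mu|-t-1/t<0$. On the horizontal part
$\Re S=\frac12(|u|^2-\log|u|^2)+\mu^2/4$. So along the contour $\Re S$ has a
unique minimum, which is non-degenerate and lies at the point
$u_0=i\zeta_+$ of modulus one. There $S'=0$, $|S''|=\kappa$ and
$\Re S=\frac12+\frac{\mu^2}4$. Laplace's method replaces the integral by the
value of the integrand at $u_0$ times $\sqrt{2\pi/(NS''(u_0))}$, with
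relative error $O(N^{-1})$. Together with
$f_k^-(z)=\overline{f_k^+(\bar z)}$ this gives
\begin{equation}\label{lap}
f^\pm_{N+d}\Big(\mu+\frac\omega N\Big)
=A_\pm\,\zeta_\pm^d\,e^{-\zeta_\pm\omega}\big(1+O(N^{-1})\big),
\qquad |A_\pm|^2=\frac{e^{-N(1+\mu^2/2)}}{\kappa},
\end{equation}
uniformly for bounded $\omega$. Here $A_-=\overline{A_+}$ does not depend on
$d$ or $\omega$.

{\it Expanding by rows.} Insert Eq.~(\ref{lap}) into Eq.~(\ref{red}). Each
row $a\in F$ is a sum of a $+$ row and a $-$ row. So the determinant is a
sum over the splittings $F=K_+\sqcup K_-$. In each term, the rows
$a\in S_\pm:=B_\pm\cup K_\pm$ are, to leading order, multiples of
$(\omega_a^j\,|\,\zeta_\pm\omega_a^j)$.

For each $j$ replace the pair of columns $(U,V)$ by
$(\zeta_-U-V,\ V-\zeta_+U)$, an operation with determinant $i\kappa$. The
rows become $(i\kappa\,\omega_a^j\,|\,0)$ for $a\in S_+$ and
$(0\,|\,i\kappa\,\omega_a^j)$ for $a\in S_-$. Hence
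$\det[\omega_a^j\,|\,\zeta_\pm\omega_a^j]$ vanishes unless $|S_\pm|=r$. In
that case it equals $(i\kappa)^r\Delta(\hat\omega_{S_+})\Delta(\hat\omega_{S_-})$
times the sign of the permutation $(S_+,S_-)$, which is
$(i\kappa)^r\Delta(\omega)/[S_-,S_+]$. Using $\zeta_+\zeta_-=1$ and
$(-1)^{r(r-1)/2}i^r=i^{r^2}$, we obtain
\[
\mathcal D=\frac{i^{\,r^2}e^{-Nr(1+\mu^2/2)}}{N^{r(r-1)}}
\bigg(\Delta(\omega)\sum_{|K_\pm|=n_F}
\frac{e^{-\zeta_+\Sigma(S_+)-\zeta_-\Sigma(S_-)}}{[S_-,S_+]}+O(N^{-1})\bigg).
\]

Substitute this into Eq.~(\ref{exact}). Up to factors $1+O(N^{-1})$, each
$\gamma_k$ there equals $2\pi e^{-N}$ by Stirling's formula, and the
exponential equals $e^{Nn_F\mu^2+(\zeta_++\zeta_-)\Sigma(F)}$. Moreover
\begin{gather*}
\Delta(\hat\mu_B)\Delta(\hat\mu_F)
=N^{r-2n_B^2-2n_F^2}\,\frac{\Delta(\omega)}{[F,B]},\\
\frac{[F,B]}{[S_-,S_+]}=(-1)^{n_B+n_Bn_F}\,
\frac{[K_+,B_+]\,[K_-,B_-]}{[B_+,B_-]\,[K_-,K_+]} .
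\end{gather*}
Collecting the factors gives the theorem, locally uniformly for distinct
$\omega_a$.

Finally, $\mathcal D$ is entire and antisymmetric within each of
$B_+,B_-,F$. So $\mathcal K_N$ is holomorphic wherever $[B_+,B_-]\ne0$.
Cauchy's formula on small circles of different radii then extends the
estimate, and $\Psi$, to coinciding values. \hfill$\square$

\section{Conclusions}

The pseudo-unitary Itzykson--Zuber formula reduces to the Jacobian of the
partial fraction expansion (\ref{res}) and the row operation (\ref{rows}).
The only effect of non-compactness on this computation is that one
interlacing interval is a half-line. The GUE formulae do not depend on the
group integral, except in their matrix form, and they need neither
anticommuting variables nor integration over Gram matrices. After the column
operation (\ref{red}), their large $N$ limit requires only the leading term
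of one Laplace integral. We have treated the Gaussian weight only; for other
weights see \cite{SF}.

\section*{Appendix A. Complex values of the parameters}

We must show that $W=\Delta(x)\Delta(y)I_{p,q}-c_{p,q}D_{p,q}$ vanishes at
every point of absolute convergence. The exponent
\[
\Phi(x,y;g)=\Tr(XgYg^{-1})=\sum_{i,j}\epsilon_i\epsilon_jx_iy_j|g_{ij}|^2
\]
is bilinear in $x$ and $y$. Adding a constant to all $x_i$, or to all $y_j$,
changes it by a term independent of $g$. For $x,y$ in the closure
$\overline C$, such shifts bring it to the form
$\sum|x_i||y_j||g_{ij}|^2$. So $\Phi$ is bounded below for
$x,y\in\overline C$. For $x,y\in C$ it is at least
$\delta\|g\|^2-\mathrm{const}$, where $\delta>0$ and
$\|g\|^2=\sum|g_{ij}|^2$. Also $e^{-\delta\|g\|^2}$ is integrable for every
$\delta>0$, by Section 3 applied to small $x$ and $y$.

\medskip\noindent{\it The case $\Re x\in C$.}
For $y\in C$ these bounds show that the integral converges and is
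holomorphic in the tube $\Re x\in C$. Together with the symmetry
$(x,y)\to(-x,-y)$, this proves the last assertion of Theorem I. By Section 3
and analytic continuation, $W=0$ in the tube.

Now fix $x$ in the tube. The set of complex $y$ at which the integral
converges absolutely is convex. It contains a complex neighbourhood of $C$,
because $|\Phi(x,y;g)|\le\mathrm{const}\,|y|\,\|g\|^2$. On its interior $W$
is holomorphic, and therefore zero. Any other point of the set is joined to
a point of $C$ by a segment which, apart from that end, lies in the
interior. On the segment the modulus of the integrand is at most the sum of
its moduli at the two ends. Dominated convergence gives $W=0$ on the whole
set. If $pq=0$ then $C=\mathbb R^n$, and the proof is complete.

\medskip\noindent{\it The general case.}
Let $pq>0$ and let the integral converge absolutely at $(x,y)$. We claim
that the numbers
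\[
\Re[(x_k-x_i)(y_l-y_j)],\qquad i,j\le p<k,l,
\]
are non-negative and not all zero.

Suppose that one is negative. Let $g_\tau\in U(p,q)$ have the block
$\left(\begin{smallmatrix}\cosh\tau&\sinh\tau\\ \sinh\tau&\cosh\tau
\end{smallmatrix}\right)$ in rows $i,k$ and columns $j,l$, and match the
other rows and columns by a fixed permutation respecting the two blocks.
Then
\[
\Phi(x,y;g_\tau)=\mathrm{const}+(x_k-x_i)(y_l-y_j)\sinh^2\tau .
\]
Since $\Phi$ is quadratic in $g$ and $\|g_\tau\|=O(\sinh\tau)$, we have
$\Re\Phi\to-\infty$ uniformly on $g_\tau\mathcal U$ as $\tau\to\infty$, for
a fixed small neighbourhood $\mathcal U$ of the identity. These sets all
have the same positive measure, so the integral diverges.

Suppose next that all the numbers vanish. By bilinearity
$\Re[(x_i-x_1)(y_j-y_1)]=0$ for all $i$ and $j$, so $\Re\Phi$ is constant.
The integral again diverges, because the group has infinite volume. This
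proves the claim.

Choose $i,j,k,l$ giving a positive number. The scaling
$(x,y)\to(cx,y/c)$ preserves $\Phi$ and $W$, so we may assume that
$y_l-y_j=1$. Put $\xi=x_k-x_i$. By the claim, $\Re\xi>0$,
$\Re x\in\overline C$ and $\Re(\xi y)\in\overline C$. Fix $e\in C$ and let
$x^s=x+s\xi e$ for $0<s\le1$. Then $\Re x^s\in C$, and
\[
\Re\Phi(x^s,y;g)=\Re\Phi(x,y;g)+s\,\Phi\big(e,\Re(\xi y);g\big)
\ge\Re\Phi(x,y;g)-\mathrm{const}.
\]
So the integral converges absolutely at $(x^s,y)$, and $W(x^s,y)=0$ by the
first case. Dominated convergence as $s\to0$ gives $W(x,y)=0$.
\hfill$\square$

\end{document}
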